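\documentclass[aps,pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact thresholds for squeezing against thermal disorder
in driven oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The survival of quantum effects in hot driven oscillators was examined by
Galve \emph{et al.} [Phys. Rev. Lett. {\bf 105}, 180501 (2010)] and by Sewran,
Zloshchastiev and Sergi, who simulated one two-oscillator model and located a
squeezing threshold at $311.13$ K. Later limits on steady-state squeezing
assume linear dynamics or Gaussian states. Here we determine the threshold
exactly, optimized over all Hamiltonians, harmonic or not and with any time
dependence, for $N$ modes with Markovian thermal damping. For equal baths,
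squeezing can be sustained at bounded energy if and only if
$k_BT<\hbar\omega/\ln[(2N+1)/(2N-1)]$. Necessity follows from an entropy
balance, which also shows that no anharmonicity can break the 3 dB limit of a
single mode. Sufficiency is shown with a chain of modulated springs. We also
obtain the exact threshold for unequal baths, the least entropy growth needed
to squeeze above threshold, and the exact threshold for entanglement detected
by second moments. At the frequency of the simulated model, two damped
oscillators can be kept squeezed up to $657$ K and no further.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Thermal noise hides the quantum character of a vibration once $k_BT$ exceeds
its quantum of energy. A driven system is not in equilibrium and need not
follow this rule. This observation has led to proposals for refrigeration
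inside molecules~\cite{briegel} and for entanglement between hot
oscillators~\cite{galve,estrada}. It also raises a quantitative question: how
far can driving raise the temperature at which a quantum effect disappears?

For squeezing, the question was taken up by Sewran, Zloshchastiev and
Sergi~\cite{szs}. They simulated two harmonic oscillators with a sinusoidally
modulated coupling and a common bath, found a threshold at $311.13$ K, and
suggested non-harmonic couplings as an extension. That threshold belongs to one
drive. Moreover, the squeezed coordinate of the model is not coupled to the
bath, as we recall in Sec.~\ref{sec:common}.

For a damped mode the classic result is the 3 dB limit: a stable parametric
drive can at best halve the thermal variance~\cite{milburn,rugar}. The same
limit was found for a driven nonlinear resonator in a Gaussian
approximation~\cite{khezri}. It can be overcome with a second, more strongly
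damped mode~\cite{kronwald,qin}. Recently, Massel~\cite{massel} used
commutator sum rules of stable linear networks to bound the sum of the
normalized variances of two such modes. The theory of stabilizable
states~\cite{sauer,rudnicki,spectral} looks for constraints that do not depend
on the Hamiltonian. With it, Linowski \emph{et al.}~\cite{linowski} bounded by
$\ln2$ the logarithmic negativity of two-mode Gaussian states under equal
zero-temperature damping. Outside the stable regime, squeezing and entanglement
can persist while the energy diverges~\cite{galve,yu}. Ar{\i}soy, Hsiang and
Hu~\cite{arisoy} concluded from numerical solutions that the hot entanglement
of Ref.~\cite{galve} requires such an instability.

To our knowledge, these works leave open whether anharmonic or time-dependent
Hamiltonians can exceed the linear bounds, and what the optimum is for more
than two modes. We answer both questions for Markovian thermal baths. If mode
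$j$ has damping rate $\gamma_j$ and $\Gamma=\sum_j\gamma_j$, some drive keeps
mode 1 squeezed at bounded energy if and only if the temperature of its bath is
below
\be
T^*=\frac{\hbar\omega_1}{k_B\ln\left[(2\Gamma+\gamma_1)/(2\Gamma-\gamma_1)\right]}\;.
\label{eq:Tstar}
\ee

The argument has two parts. The first is an inequality, valid for every state,
which says that a small variance forces the bath to inject entropy. It builds
on the idea that a Hamiltonian cannot change the spectrum of the density
matrix~\cite{sauer,spectral}, and on the relation between entropy rates and
Fisher information~\cite{konig,huber}. The second is a family of quadratic
Hamiltonians that attains the inequality. It combines covariance
assignment~\cite{hotz} with the stabilization of linear systems by
rotation~\cite{crauel}. All results are analytical, and the quoted temperatures
are values of closed formulas.

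The entropy balance is derived in Sec.~\ref{sec:entropy} and applied to thermal
baths in Sec.~\ref{sec:model}. Section~\ref{sec:drive} constructs the optimal
drives, and Sec.~\ref{sec:results} gives the thresholds. Their scope is
discussed in Sec.~\ref{sec:conclusions}. Two appendices treat the
infinite-dimensional limits and the realization with springs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entropy balance}
\label{sec:entropy}

Consider $N$ modes with dimensionless coordinates $[x_j,p_k]=i\delta_{jk}$, and
let $a_j=(x_j+ip_j)/\sqrt2$ and $\hat n=\sum_ja_j^\dagger a_j$. By a quadrature
we mean any real linear combination of the $x_j$ and $p_j$. With Hamiltonians
in units of frequency, the state obeys
\begin{align}
\dot\rho&=-i[H(t),\rho]+\mathcal D\rho\;,\label{eq:master}\\
\mathcal D\rho&=\sum_\alpha\Big(L_\alpha\rho L_\alpha^\dagger
-\tfrac12\{L_\alpha^\dagger L_\alpha,\rho\}\Big)\;.
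\end{align}
The finitely many $L_\alpha$ are linear in the $x_j$ and $p_j$, so that
\be
\Gamma=\sum_\alpha[L_\alpha,L_\alpha^\dagger]
\ee
is a number. The Hamiltonian is arbitrary. We assume only that it generates a
unitary evolution and that $\langle\hat n^2\rangle$ is bounded on bounded time
intervals. Appendix~\ref{app:entropy} states this precisely.

Write $\rho=\sum_k\lambda_k|k\rangle\langle k|$ and
$O_{kl}=\langle k|O|l\rangle$. The entropy $S=-\Tr\rho\ln\rho$ satisfies
\begin{align}
&S(t)-S(0)+\Gamma t=\int_0^t\Pi\,dt'\;,\label{eq:balance}\\
&\Pi=\sum_\alpha\sum_{k,l}|(L_\alpha)_{kl}|^2\,\phi(\lambda_l,\lambda_k)\;,
\label{eq:Pi}
\end{align}
where $\phi(u,v)=u\ln(u/v)-u+v\ge0$. Pairs with $\lambda_k=\lambda_l=0$ are
omitted from all sums. The logarithmic term of $\phi$ gives $\dot S$, to which
the Hamiltonian does not contribute, and the linear terms give $\Gamma$. The
proof is in Appendix~\ref{app:entropy}. The consequence $\dot S\ge-\Gamma$ is
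the known minimal entropy gain of a Gaussian channel~\cite{holevo}.

We now bound $\Pi$ from below by variances. Taylor's formula for $u\ln u$ gives
a representation familiar from the theory of monotone metrics~\cite{ruskai},
\be
\phi(u,v)=\int_0^1(1-s)\,\frac{(u-v)^2}{su+(1-s)v}\,ds\;.
\label{eq:taylor}
\ee
Let $X_1,\dots,X_m$ be linearly independent quadratures with commutators
$[X_a,X_b]=iC_{ab}$ and symmetrized covariance matrix $V$. For
$z\in\mathbb C^m$ put $B=\sum_az_a(X_a-\langle X_a\rangle)$. For one Lindblad
operator $L$ put $b_a=[X_a,L]$. Then
\be
z^\dagger b=\Tr\rho[B^\dagger,L]
=\sum_{k,l}(\lambda_l-\lambda_k)B_{kl}^*L_{kl}\;.
\label{eq:comm}
\ee
With $\tau=s-\frac12$ we also have
\begin{align}
&\sum_{k,l}\big[s\lambda_l+(1-s)\lambda_k\big]|B_{kl}|^2\nonumber\\
&\quad=s\langle B^\dagger B\rangle+(1-s)\langle BB^\dagger\rangle
=z^\dagger(V+i\tau C)z\;.
\label{eq:norm}
\end{align}
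The matrix $V+i\tau C$ is positive definite for $|\tau|<\frac12$, because $V>0$
and $V\pm iC/2\ge0$. Apply the Cauchy--Schwarz inequality to
Eq.~(\ref{eq:comm}) with the weights of Eq.~(\ref{eq:norm}), and choose
$z=(V+i\tau C)^{-1}b$. The result is
\be
\sum_{k,l}\frac{(\lambda_l-\lambda_k)^2|L_{kl}|^2}{s\lambda_l+(1-s)\lambda_k}
\ge b^\dagger(V+i\tau C)^{-1}b\;.
\ee
Inserting this into Eqs.~(\ref{eq:Pi}) and~(\ref{eq:taylor}), we obtain for
every state
\be
\Pi\ge\int_{-1/2}^{1/2}\left(\tfrac12-\tau\right)
\tr\left[\Lambda\,(V+i\tau C)^{-1}\right]d\tau\;,
\label{eq:main}
\ee
where $\Lambda_{ab}=\sum_\alpha[X_a,L_\alpha][X_b,L_\alpha]^*$. For commuting
quadratures this reduces to
\be
\Pi\ge\tfrac12\tr\left(\Lambda V^{-1}\right)\;.
\label{eq:commuting}
\ee
These inequalities hold at each instant, so the quadratures may be chosen
differently at different times. Equation~(\ref{eq:main}) is related to the
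known optimality of Gaussian states for entropy rates~\cite{huber,depalma}.
What matters here is that it involves only the variances one wishes to reduce,
whatever the other quadratures do.

It remains to relate entropy to energy. At fixed covariance matrix
$V_{\rm tot}$ of all $2N$ coordinates, a Gaussian state has the largest
entropy~\cite{hsh}. Each symplectic eigenvalue $\nu$ of that state contributes
$\int_{\nu-1/2}^{\nu+1/2}(1+\ln u)\,du\le1+\ln\nu$. Hence
\be
0\le S\le N+\tfrac12\ln\det V_{\rm tot}\;,
\label{eq:Smax}
\ee
and $\tr V_{\rm tot}\le2\langle\hat n\rangle+N$. We call a drive \emph{stable}
if $\langle\hat n\rangle$ stays bounded. An overbar denotes the long-time
average, taken as an upper limit. For a stable drive $S$ is bounded, and
Eq.~(\ref{eq:balance}) gives
\be
\overline\Pi=\Gamma\;.
\label{eq:sumrule}
\ee
The same holds whenever the energy grows more slowly than any exponential.

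%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model System}
\label{sec:model}

We consider two ways of attaching oscillators to a thermal environment. The
first is that of Ref.~\cite{szs}. In the second, every mode is damped.

\subsection{Common bath}
\label{sec:common}

In Ref.~\cite{szs}, two oscillators of mass $m$ and frequency $\omega$ interact
through the potential $\frac12m\tilde\omega^2(t)(q_1-q_2)^2$, with
$\tilde\omega(0)=0$. Both representations of the bath used there couple only to
$q_1+q_2$. The relative coordinate $q_-=(q_1-q_2)/\sqrt2$ therefore obeys the
closed equation
\be
\ddot q_-+\left[\omega^2+2\tilde\omega^2(t)\right]q_-=0\;.
\ee
Let $u_1$ and $u_2$ be its solutions with initial data $(1,0)$ and $(0,1)$. For
the thermal initial state of Ref.~\cite{szs},
\be
\langle(\Delta q_-)^2\rangle=\frac{\hbar}{2m\omega}
\coth\left(\frac{\hbar\omega}{2k_BT}\right)\left(u_1^2+\omega^2u_2^2\right)\;.
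\ee
The temperature enters only through the initial state, and the coupling to the
bath does not enter at all. This is an instance of the decoherence-free degrees
of freedom mentioned in Ref.~\cite{szs}. It explains why the squeezed mode was
found there to be insensitive to the coupling strength.

\subsection{Independent baths}

Let each mode be damped at a rate $\gamma_j>0$, through the Lindblad operators
\be
\sqrt{\gamma_j(\bar n_j+1)}\;a_j\;,\qquad\sqrt{\gamma_j\bar n_j}\;a_j^\dagger\;.
\label{eq:thermal}
\ee
This is the standard weak-coupling description of a thermal bath, Ohmic or
otherwise~\cite{breuer}. It gives $\Gamma=\sum_j\gamma_j$. The thermal variance
of mode $j$ is
\be
\sigma_j=\bar n_j+\tfrac12
=\tfrac12\coth\left(\frac{\hbar\omega_j}{2k_BT_j}\right)\;.
\ee
We write $\bm\gamma=\diag(\gamma_j)$ and $D=\diag(\gamma_j\sigma_j)$. The
dissipator is invariant under phase rotations, so we may work in a rotating
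frame. The modes may also be normal modes. A nearly common bath is then the
case in which the relative mode has a much smaller rate than the center of
mass.

A normalized quadrature is squeezed when its variance is below the vacuum value
$\frac12$. We call squeezing \emph{sustained} if there is a $v<\frac12$ such
that at every late time some normalized quadrature has variance at most $v$.

Let $V_x$ be the $N\times N$ covariance matrix of $x_1,\dots,x_N$. For these
quadratures $\Lambda=D$, and Eq.~(\ref{eq:commuting}) reads
\be
\Pi\ge\tfrac12\tr\left(DV_x^{-1}\right)\;.
\label{eq:block}
\ee
For a single normalized quadrature of mode 1, of any phase and with variance
$V_1$, it reads
\be
\Pi\ge\frac{\gamma_1\sigma_1}{2V_1}\;.
\label{eq:single}
\ee

We speak of \emph{equal baths} when all modes share $\omega$, $\gamma$ and
$\sigma$. In that case, any quadratures with orthonormal coefficient vectors
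have $\Lambda=\gamma(\sigma\mathbb I-iC/2)$. Thus Eq.~(\ref{eq:single}) holds
for collective quadratures too. For two such quadratures put $c=C_{12}$ and
$\Delta=\det V$. Inverting the $2\times2$ matrix gives
\be
\tr\left[\Lambda(V+i\tau C)^{-1}\right]
=\gamma\,\frac{\sigma\tr V+\tau c^2}{\Delta-\tau^2c^2}\;.
\ee
Let $y=\frac\sigma2\tr V^{-1}$, so that $\sigma\tr V=2y\Delta$. Symmetrizing
the integrand of Eq.~(\ref{eq:main}) in $\tau$, we find
\be
\Pi\ge\gamma\int_{-1/2}^{1/2}\frac{y\Delta-\tau^2c^2}{\Delta-\tau^2c^2}\,d\tau
\ge\gamma y\quad\text{if }y\ge1\;.
\label{eq:pair}
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Driving details}
\label{sec:drive}

We now show that Eq.~(\ref{eq:block}) is sharp. Let $Q(t)$ be any real positive
definite $N\times N$ matrix, constant or continuously differentiable with
period $t_0$. Define
\be
h[Q]=\tfrac12\,\overline{\tr\left(DQ^{-1}\right)}-\Gamma\;.
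\label{eq:h}
\ee
We construct a quadratic Hamiltonian under which $V_x(t)-Q(t)\to0$ from every
initial state, and which is stable if $h[Q]<0$.

The Hamiltonian has the form met in bosonic Kitaev chains~\cite{mcdonald},
\be
H_M=\tfrac12\sum_{j,k}M_{jk}(t)\,(p_jx_k+x_kp_j)\;,
\label{eq:HM}
\ee
with $M$ real. The $x$ and $p$ coordinates then evolve separately, with drift
matrices
\be
A=M-\tfrac12\bm\gamma\;,\qquad
A_p=-M^T-\tfrac12\bm\gamma=-(A+\bm\gamma)^T\;.
\ee
In particular $\dot V_x=AV_x+V_xA^T+D$, and likewise for the covariance matrix
$V_p$ of the momenta. Put $R=Q^{1/2}$ and $K=\frac12R^{-1}DR^{-1}$, and choose
\be
A=\dot RR^{-1}+R\,(G-K)\,R^{-1}\;,
\label{eq:A}
\ee
where $G(t)$ is a real antisymmetric matrix, fixed below. Then
$AQ+QA^T+D=\dot RR+R\dot R=\dot Q$, so $Q$ solves the equation for $V_x$. In
the coordinates $\xi=R^{-1}x$ the drift is $G-K$, and
$d|\xi|^2/dt=-2\xi^TK\xi$ with $K>0$. The $x$ dynamics is therefore
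exponentially stable for every $G$, and $V_x-Q\to0$.

The freedom in $G$ is used to stabilize the momenta. In the same coordinates,
the drift $A+\bm\gamma$ becomes $G+Z$, where
\be
Z=R^{-1}\bm\gamma R-K\;,\qquad\tr\overline Z=-h[Q]\;.
\ee
There is an orthonormal basis in which every diagonal entry of $\overline Z$
equals $-h[Q]/N$. Indeed, $e^T\overline Ze$ has this mean over any orthonormal
basis, so by continuity it takes this value at some unit vector $e$. One then
repeats the argument on the orthogonal complement of $e$. In this fixed basis,
set $G_{jk}=-Z_{jk}=-G_{kj}$ for $j<k$.

Now $G+Z$ is lower triangular at all times, and each of its diagonal entries
has mean $-h[Q]/N$. All its Floquet multipliers equal $e^{-h[Q]t_0/N}$. The
propagator of $A_p$ is the inverse transpose of that of $A+\bm\gamma$. Hence
all Floquet multipliers of the momenta equal
\be
e^{h[Q]t_0/N}\;.
\label{eq:floquet}
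\ee
For $h[Q]<0$ the whole dynamics is exponentially stable. If $Q$ is constant,
then so is $M$, and the system relaxes to a Gaussian steady state.

For $h[Q]\ge0$ and any $\eta>0$, Eq.~(\ref{eq:floquet}) bounds $\|V_p\|$ by a
constant times $e^{2(h[Q]/N+\eta)t}$. Since
$\det V_{\rm tot}\le\det V_x\det V_p$, Eq.~(\ref{eq:Smax}) gives
\be
\limsup_{t\to\infty}S(t)/t\le h[Q]\;.
\label{eq:Supper}
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytical Results}
\label{sec:results}

Suppose that some Hamiltonian achieves $V_x-Q\to0$.
Equations~(\ref{eq:balance}) and~(\ref{eq:block}) then give
$\liminf S/t\ge h[Q]$. Together with Sec.~\ref{sec:drive}, this proves our
central result.

\emph{If $h[Q]<0$, the covariance $Q$ is maintained by a stable quadratic
drive. If $h[Q]>0$, no stable drive of any kind maintains it, and the least
rate of entropy growth over all Hamiltonians that do is exactly $h[Q]$.}

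\subsection{Threshold temperature}

Suppose that a stable drive keeps $V_1\le v$ at all late times.
Equations~(\ref{eq:sumrule}) and~(\ref{eq:single}) require
\be
v\ge v_{\min}=\frac{\gamma_1\sigma_1}{2\Gamma}\;.
\label{eq:vmin}
\ee
Conversely, for any $v>v_{\min}$ the matrix $Q=\diag(v,w,\dots,w)$ has $h[Q]<0$
when $w$ is large. So $v_{\min}$ is the exact infimum, and \emph{a stable drive
can sustain squeezing of mode 1 if and only if $v_{\min}<\frac12$}. This is the
condition $T_1<T^*$, with $T^*$ given by Eq.~(\ref{eq:Tstar}). The temperatures
of the other baths do not appear. For a nearly common bath,
$k_BT^*\simeq\hbar\omega_1\Gamma/\gamma_1$, which diverges as the squeezed mode
decouples.

For $N=1$, Eq.~(\ref{eq:vmin}) reads $v\ge\sigma/2$. The 3 dB limit thus holds
for every Hamiltonian and for non-Gaussian states. For $N$ equal baths,
\be
v_{\min}=\frac{\sigma}{2N}\;,\qquad
T^*_N=\frac{\hbar\omega}{k_B\ln\frac{2N+1}{2N-1}}\;,
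\label{eq:TN}
\ee
and the bound covers all collective quadratures. The threshold grows as
$N\hbar\omega/k_B$, although no mode is colder or more strongly damped than any
other. Appendix~\ref{app:springs} shows that it is approached by a chain with
nearest-neighbor springs modulated at $2\omega$.

In a steady state, Eq.~(\ref{eq:block}) and $(V_x^{-1})_{jj}\ge1/(V_x)_{jj}$
give $\sum_j\gamma_j\sigma_j/(V_x)_{jj}\le2\Gamma$. By the Cauchy--Schwarz
inequality,
\be
\sum_j\frac{(V_x)_{jj}}{\sigma_j}\ge
\frac{\big(\sum_j\sqrt{\gamma_j}\big)^2}{2\Gamma}\;.
\ee
Diagonal matrices with $Q_{jj}\propto\sigma_j\sqrt{\gamma_j}$ approach
equality. For $N=2$ the right side is
$\frac12+\sqrt{\gamma_1\gamma_2}/(\gamma_1+\gamma_2)$. This is the value
Massel~\cite{massel} derived for a family of quadratic Hamiltonians, and the
two-mode value of $v_{\min}$ for that family is implicit in his calculation.
Both are now seen to bound all Hamiltonians.

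As an example, take two oscillators with equal baths and
\be
M=\gamma\begin{pmatrix}-23/18&5/24\\-10/3&7/18\end{pmatrix}\;.
\label{eq:example}
\ee
Then $A$ has the double eigenvalue $-17\gamma/18$, and $A_p$ has the double
eigenvalue $-\gamma/18$. Substitution shows that the steady state has
$V_x=\sigma\diag(9/32,\,9/2)$. It is squeezed for
$k_BT<\hbar\omega/\ln(41/23)$.

\subsection{Above the threshold}

Above $T^*$ one must give up either stability or permanence. Suppose first that
$V_1\le v<v_{\min}$ at all late times. Equations~(\ref{eq:balance})
and~(\ref{eq:single}) give $\liminf S/t\ge\Gamma(v_{\min}/v-1)$. Hadamard's
inequality gives $\det V_{\rm tot}\le v\,(\tr V_{\rm tot})^{2N-1}$, so by
Eq.~(\ref{eq:Smax})
\be
\liminf_{t\to\infty}\frac{\ln\langle\hat n\rangle}{t}\ge
\frac{2\Gamma}{2N-1}\left(\frac{v_{\min}}{v}-1\right)\;.
\label{eq:growth}
\ee
The energy must grow exponentially. In particular, an anharmonicity that
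saturates a parametric instability necessarily ends the sustained squeezing
below $v_{\min}$.

Suppose instead that the drive is stable, and that mode 1 is squeezed during a
fraction $f$ of the time. At those times $\Pi>\gamma_1\sigma_1$, and $\Pi\ge0$
always. Equation~(\ref{eq:sumrule}) gives
\be
f\le\frac{\Gamma}{\gamma_1\sigma_1}\;.
\label{eq:duty}
\ee
Every $f<1$ below this value is attained. To see this, take
$Q(t)=\diag(v,w,\dots,w)/\chi(t)$, where $\chi$ is smooth and periodic, lies in
$(0,1]$, and equals 1 on a fraction $f$ of the period. Then $h[Q]<0$ when
$\overline\chi$ is close to $f$, $v$ is just below $\frac12$, and $w$ is large.
Intermittent squeezing at bounded energy is thus possible at every temperature.

\subsection{Entanglement}

Take $N\ge2$ modes with equal baths, and select two disjoint groups of them.
Let $\tilde V$ be the covariance matrix of the selected modes after reversing
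the momenta of one group, and let $\tilde\nu$ be its smallest symplectic
eigenvalue. Simon's criterion~\cite{simon} detects entanglement when
$\tilde\nu<\frac12$.

The two smallest ordinary eigenvalues of $\tilde V$ obey
$\mu_1\mu_2\le\tilde\nu^2$~\cite{wolf}. Indeed, $1/\tilde\nu$ is the largest
singular value of $\tilde V^{-1/2}\Omega\tilde V^{-1/2}$, where $\Omega$ is the
symplectic form. It is doubly degenerate by antisymmetry, and the product of
the two largest singular values is submultiplicative.

Reversing momenta does not change ordinary eigenvalues. So there are two
orthonormal quadratures with covariance matrix $\diag(\mu_1,\mu_2)$, and for
them
\be
y=\frac\sigma2\left(\frac1{\mu_1}+\frac1{\mu_2}\right)
\ge\frac{\sigma}{\tilde\nu}\;.
\ee
If $\tilde\nu\le\frac12$, then $y\ge2\sigma\ge1$, and Eq.~(\ref{eq:pair}) gives
$\Pi\ge\gamma\sigma/\tilde\nu$. By Eq.~(\ref{eq:sumrule}), a stable drive can
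keep $\tilde\nu\le v<\frac12$ only if $v\ge\sigma/N$.

Conversely, let $\sigma/N<v<\frac12$. Apply Sec.~\ref{sec:drive} with
$Q=\diag(v,v,w,\dots,w)$ and large $w$ to the modes
\be
\frac{a_1-a_2}{\sqrt2}\;,\quad\frac{-i(a_1+a_2)}{\sqrt2}\;,\quad
a_3,\ \dots,\ a_N\;.
\ee
This change of modes leaves the dissipator invariant. In the steady state,
$(x_1-x_2)/\sqrt2$ and $(p_1+p_2)/\sqrt2$ both have variance $v$. They become a
canonical pair when $p_2$ is reversed, so $\tilde\nu\le v$ for modes 1 and 2.
Hence \emph{a stable drive can sustain entanglement detected by Simon's
criterion if and only if}
\be
T<T_N^{\rm ent}=\frac{\hbar\omega}{k_B\ln\frac{N+1}{N-1}}\;.
\label{eq:Tent}
\ee
Below this temperature the supremum of $-\ln2\tilde\nu$ is
$\ln[N\tanh(\hbar\omega/2k_BT)]$. For $N=2$ and $T=0$ this is the value $\ln2$
of Ref.~\cite{linowski}, now without the restriction to Gaussian states or
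quadratic Hamiltonians.

For two oscillators above $T_2^{\rm ent}$, Eq.~(\ref{eq:balance}) shows that
keeping $\tilde\nu<\frac12$ forces the entropy to grow linearly, and hence the
energy exponentially. This proves, for the baths of Eq.~(\ref{eq:thermal}) and
every Hamiltonian, the counterpart of the numerical conclusion of
Ref.~\cite{arisoy}. The conclusion does not extend to large systems. At any
temperature, $N>\coth(\hbar\omega/2k_BT)$ equally hot modes can hold two of
their number in a stable entangled steady state.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and perspectives}
\label{sec:conclusions}

We have replaced a threshold found by simulating one drive with an exact
threshold over all drives. The total damping rate fixes how much entropy the
baths can remove, and every small variance uses part of this allowance.
Quadratic Hamiltonians can devote almost all of it to a single quadrature.
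Anharmonicity and elaborate time dependence therefore cannot raise the
threshold, whereas additional damped modes can.

The parameters of Ref.~\cite{szs} are $\omega=\sqrt{1.25}\,\omega_c$ and
$\hbar\omega_c/k_B=300$ K, so that $\hbar\omega/k_B=335.4$ K. For equal baths,
Eqs.~(\ref{eq:TN}) and~(\ref{eq:Tent}) give the following values.
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
$N$&1&2&3&4\\
\hline
$T_N^*$ (K)&305&657&997&1335\\
$T_N^{\rm ent}$ (K)&--&305&484&657\\
\hline\hline
\end{tabular}
\end{center}
The simple drive of Eq.~(\ref{eq:example}) already reaches $580$ K with two
oscillators. These values refer to the steady state of damped modes, whereas
$311.13$ K refers to the initial state of an undamped one. They also use the
vacuum at frequency $\omega$ as the reference, which is stricter than the
vacuum at $\omega_c$ used in Ref.~\cite{szs}. A drive that does not couple the
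two normal modes gives each of them only the $N=1$ threshold.

The scaling with $N$ is not peculiar to Eq.~(\ref{eq:thermal}). The Lindblad
form of high-temperature Brownian motion~\cite{breuer} has
$L_j=\sqrt{\gamma/2}\,(\sqrt\beta\,x_j+ip_j/\sqrt\beta)$ in the laboratory
frame, with $\beta=4k_BT/\hbar\omega$. Again $\Gamma=N\gamma$. For the rotating
quadrature $x_1\cos\omega t-p_1\sin\omega t$ one finds
$\overline\Lambda=\gamma(\beta+1/\beta)/4$. Equations~(\ref{eq:commuting})
and~(\ref{eq:sumrule}) then show that a stable drive can keep this quadrature
squeezed only if $k_BT<N\hbar\omega$.

Two limitations remain. First, the dissipator is Markovian and independent of
the drive. This is justified for our optimal drives, whose couplings are
proportional to $\gamma\ll\omega$. Strong drives in a bath with memory, as in
Ref.~\cite{estrada}, are covered only when the memory can be represented by
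additional damped modes, which then count in $\Gamma$. Second, the entanglement
threshold concerns equal baths and second moments. Unequal baths and
non-Gaussian entanglement witnesses are left open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Entropy balance in infinite dimensions}
\label{app:entropy}

Let $U(t)$ be the strongly continuous unitary evolution generated by $H(t)$. By
a solution of Eq.~(\ref{eq:master}) we mean a family of states, with
$\Tr\rho\,\hat n^2$ locally bounded in time, such that
\be
U^\dagger(t)\rho(t)U(t)=\rho(0)+\int_0^tU^\dagger(\mathcal D\rho)\,U\,dt'
\label{eq:duhamel}
\ee
in trace norm. The moment condition makes $\|\mathcal D\rho\|_1$ locally
bounded and $S$ finite. It also places every eigenvector with $\lambda_k>0$ in
the domain of $\hat n$, so all the matrix elements we use exist.

For a polynomial $F$ with $F(0)=0$, Eq.~(\ref{eq:duhamel}) and the cyclicity of
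the trace give
\be
\Tr F(\rho)\Big|_0^t=\int_0^t\Tr\left[F'(\rho)\,\mathcal D\rho\right]dt'\;.
\label{eq:chain}
\ee
Both sides are continuous under uniform convergence of $F'$ on $[0,1]$, because
$|\Tr F(\rho)|\le\sup|F'|$. Thus Eq.~(\ref{eq:chain}) holds for every
continuously differentiable $F$ with $F(0)=0$. For $\epsilon>0$ define
\begin{align}
F_\epsilon(\lambda)&=-\int_0^\lambda\left[1+\ln(u+\epsilon)\right]du\;,\\
g_\epsilon(\lambda)&=\lambda-\epsilon\ln(1+\lambda/\epsilon)\;,
\end{align}
and put $W_{kl}=\sum_\alpha|(L_\alpha)_{kl}|^2$. Evaluating the trace in the
eigenbasis of $\rho$ gives
\be
\Tr\left[F_\epsilon'(\rho)\,\mathcal D\rho\right]
=\sum_{k,l}W_{kl}\,\lambda_l\ln\frac{\lambda_l+\epsilon}{\lambda_k+\epsilon}\;.
\label{eq:a1}
\ee
For $\lambda_k>0$, the definition of $\Gamma$ implies
$\sum_l(W_{kl}-W_{lk})=\Gamma$. Therefore
\be
\Gamma\Tr g_\epsilon(\rho)
=\sum_{k,l}W_{kl}\left[g_\epsilon(\lambda_k)-g_\epsilon(\lambda_l)\right]\;.
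\label{eq:a2}
\ee
Both sums converge absolutely, since the logarithm is bounded,
$0\le g_\epsilon(\lambda)\le\lambda$, and
$\sum_{k,l}W_{kl}(\lambda_k+\lambda_l)<\infty$ at finite energy. Adding
Eqs.~(\ref{eq:a1}) and~(\ref{eq:a2}) and integrating, we obtain
\begin{multline}
\Tr F_\epsilon(\rho)\Big|_0^t+\Gamma\int_0^t\Tr g_\epsilon(\rho)\,dt'\\
=\int_0^t\sum_{k,l}W_{kl}\,\phi(\lambda_l+\epsilon,\lambda_k+\epsilon)\,dt'\;.
\end{multline}
As $\epsilon\downarrow0$, $F_\epsilon(\lambda)$ increases to
$-\lambda\ln\lambda$ and $g_\epsilon(\lambda)$ increases to $\lambda$. By
Eq.~(\ref{eq:taylor}), $\phi(u+\epsilon,v+\epsilon)$ increases to $\phi(u,v)$,
with $\phi(0,v)=v$ and $\phi(u,0)=+\infty$ for $u>0$. Terms with $W_{kl}=0$
count as zero. Monotone convergence now gives Eq.~(\ref{eq:balance}).

\section{Converting the optimal drive to spring couplings}
\label{app:springs}

Take equal baths and $Q=\diag(v,w,\dots,w)$ with $h[Q]<0$. The matrices $R$,
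$K$ and $Z$ commute with every orthogonal transformation that fixes the first
basis vector. Householder reduction uses only such transformations, and it
brings the antisymmetric matrix $G$ to tridiagonal form. The eigenvalues of
$G+Z$ do not change. We may therefore take $M$ tridiagonal, with entries
proportional to $\gamma$.

In the laboratory frame, consider the Hamiltonian
\be
H=\omega\hat n+\tfrac12\sum_{j,k}\kappa_{jk}(t)\,q_jq_k\;,
\ee
where the $q_j$ are dimensionless positions. In the rotating frame, with a
suitable phase for each mode,
\be
q_j=x_j\cos\theta_j+p_j\sin\theta_j\;,\qquad\theta_j=\omega t+j\pi/2\;.
\ee
Choose the symmetric tridiagonal spring matrix
\begin{align}
\kappa_{jk}={}&2(M_{jk}+M_{kj})\sin(\theta_j+\theta_k)\nonumber\\
&+(M_{jk}-M_{kj})\sin(\theta_j-\theta_k)\;.
\end{align}
The first term oscillates at $2\omega$, and the second is static. For
$|j-k|=1$ we have $\cos(\theta_j-\theta_k)=0$ and
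$\sin^2(\theta_j-\theta_k)=1$. The averages over one period are
\begin{align}
\overline{q_jq_k\sin(\theta_j+\theta_k)}&=\tfrac14(p_jx_k+x_jp_k)\;,\\
\overline{q_jq_k\sin(\theta_j-\theta_k)}&=\tfrac12(p_jx_k-x_jp_k)\;,
\end{align}
the first for all $j,k$ and the second for $|j-k|=1$. The averaged Hamiltonian
in the rotating frame is thus exactly $H_M$.

In the time variable $\omega t$, the equations for the first and second moments
are linear and periodic, with right sides proportional to $\gamma/\omega$.
Their average has an exponentially stable equilibrium by Sec.~\ref{sec:drive}.
The averaging theorem (Theorem~10.4 of Ref.~\cite{khalil}) states that such a
system has, for small $\gamma/\omega$, an exponentially stable periodic
solution within $O(\gamma/\omega)$ of that equilibrium. The variance of $x_1$
is therefore $v+O(\gamma/\omega)$ at all late times. The position $q_1$
coincides with $\pm x_1$ twice per oscillation. Hence every temperature below
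$T_N^*$ is reached with springs alone when the damping is weak enough.

For the example of Eq.~(\ref{eq:example}), the springs are
\begin{align}
\kappa_{11}&=\tfrac{46}{9}\gamma\sin2\omega t\;,\qquad
\kappa_{22}=\tfrac{14}{9}\gamma\sin2\omega t\;,\nonumber\\
\kappa_{12}&=\tfrac{25}{4}\gamma\cos2\omega t-\tfrac{85}{24}\gamma\;.
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
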